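\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Recursive Formulas\\
for the Spectral Perturbation of a Jordan Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(\eps)$ be an analytic matrix function, let $\lambda_0$ be an $m$-fold
eigenvalue of $A(0)$, and suppose that the $\eps$-derivative of the
characteristic polynomial does not vanish at $(0,\lambda_0)$. A theorem of
Welters says that $\lambda_0$ then has a single Jordan block, that the nearby
eigenvalues and their eigenvectors are the branches of convergent series in
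$\eps^{1/m}$, and that the coefficients of these series obey explicit
recursions. We give a short proof of the whole theorem. A factorization of the
characteristic polynomial produces the eigenvalues, and one matrix inversion
produces the eigenvectors. The recursions are then the Taylor coefficients of a
geometric series and of a telescoping sum. The proof needs no induction, no
rearrangement of multiple sums, and no general theory of Puiseux expansions.
\end{abstract}

\noindent\textbf{Key words.} Jordan block, analytic perturbation, Puiseux
series, recursive formula, generating function

\noindent\textbf{AMS subject classifications.} 15A18, 15A21, 47A55

\section{Introduction}

Let $A(\eps)=\sum_{k\ge0}A_k\eps^k$ be a convergent power series with
coefficients in $\C^{n\times n}$, and let $\lambda_0$ be an eigenvalue of $A_0$
with algebraic multiplicity $m\ge1$. The eigenvalues of $A(\eps)$ that tend to
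$\lambda_0$ as $\eps\to0$ form the \emph{$\lambda_0$-group}. The classical
theory \cite{Baumgartel,Kato} expands them, and their eigenvectors, in
fractional powers of $\eps$. Welters \cite[Theorem 3.1]{Welters} determined
every coefficient of these expansions, by explicit recursions, under the
\emph{generic condition}
\begin{equation}\label{generic}
\frac{\partial f}{\partial\eps}(0,\lambda_0)\ne0,
\qquad\text{where }f(\eps,\lambda):=\det\bigl(\lambda I-A(\eps)\bigr).
\end{equation}
The purpose of this paper is to give a simpler proof of that theorem.

\subsection*{Main Results}

We prove Welters' theorem with its original hypotheses and formulas
(Theorem~\ref{thm:main}), together with its two corollaries and his equivalent
forms of \eqref{generic} (Theorem~\ref{thm:generic}). The statements are his;
the contribution here is the proof.

The idea is to solve the eigenvalue equation before expanding it. Put
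$\eps=t^m$ and $B=A(t^m)-A_0$, and let $x$ be a suitably normalized eigenvector
for a perturbed eigenvalue $\lambda_0+z$. Let $u_i$ and $v_i$ be the right and
left Jordan chain vectors of $A_0$, and let $\Lambda$ be the partial inverse of
$A_0-\lambda_0I$, all defined in \S\ref{sec:series}. A few lines of algebra give
\begin{align}
x&=\sum_{i=0}^{m-1}z^iu_{i+1}-\sum_{k=0}^{\infty}z^k\Lambda^{k+1}Bx,
\label{X}\\
z^m&=\sum_{i=0}^{m-1}z^i\,(v_{m-i},Bx).\label{Z}
\end{align}
Welters' formula for the $s$th eigenvector coefficient is the coefficient of
$t^s$ in \eqref{X}. His formula for the $s$th eigenvalue coefficient is the
coefficient of $t^{m+s-1}$ in \eqref{Z}.

\subsection*{Example}

Take $\lambda_0=0$, $m=2$, and
\[
A(\eps)=\begin{bmatrix}0&1&0\\ \eps&0&\eps\\ \eps&0&1\end{bmatrix},
\qquad\text{so that}\qquad
u_i=v_i=e_i,\qquad
\Lambda=\begin{bmatrix}0&0&0\\1&0&0\\0&0&1\end{bmatrix}.
\]
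If $x=e_1+\xi_2e_2+\xi_3e_3$, then $Bx=t^2\bigl((1+\xi_3)e_2+e_3\bigr)$, and
\eqref{X}, \eqref{Z} read
\[
x=e_1+ze_2-t^2(1+z+z^2+\cdots)e_3,\qquad z^2=t^2(1+\xi_3).
\]
Comparing coefficients, with leading term $t$ for $z$, gives
\[
\xi_2=z=t-\tfrac12t^3-\tfrac12t^4+O(t^5),\qquad
\xi_3=-t^2-t^3-t^4+O(t^5).
\]
As a check, eliminating $\xi_3$ gives $(z-1)(z^2-\eps)-\eps^2=0$, which is the
characteristic equation.

\subsection*{Comparison to Known Results}

The leading terms go back to Vishik and Lyusternik \cite{VL} and Lidskii
\cite{Lidskii}; see \cite{MBO}. Higher order terms for linear perturbations are
treated in \cite{Baumgartel,VT,VL}. More recently, Chen and Ju \cite{ChenJu}
rederived order-by-order relations for a linear perturbation with $n=m$. They
start from a Puiseux ansatz and solve explicitly for the first two eigenvalue
corrections.

The only complete proof of Theorem~\ref{thm:main} known to us is the one in
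\cite{Welters}. It obtains the eigenvalues from the implicit and inverse
function theorems, and the Jordan structure by expanding an analytic
eigenvector of an auxiliary matrix family. It quotes the general theory of
\cite{Baumgartel,Kato} for the existence of the eigenvector series. Its longest
part is an induction that establishes the recursions by repeatedly reordering
fourfold sums. Below, the eigenvalues take one use of the implicit function
theorem, the Jordan structure takes one determinant, and the eigenvector series
is written down as $(I-z\Lambda+\Lambda B)^{-1}u_1$. The induction is replaced
by \eqref{X} and \eqref{Z}.

The tools are not new. The matrix $\Lambda$, the normalization, and the
polynomials $p_{j,i}$ and $r_l$ come from \cite{Welters}, whose Appendix B
records the elementary facts about these polynomials that we also verify and
use. Extracting an $m$th root to uniformize the characteristic curve is a
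standard device, which appears there in a one-variable form. Identities
\eqref{X} and \eqref{Z} are a Lyapunov--Schmidt reduction \cite{VT}; for $m=1$
they are a form of the Brillouin--Wigner equations. Their closest relative is
the Grushin problem for $J_n(0)+\eps Q$ in Sj\"ostrand and Zworski
\cite[\S2.2]{SZ}, which contains the vectors $(1,z,\dots,z^{n-1})$ and
$(z^{n-1},\dots,z,1)$ and an effective scalar equation expanded in a Neumann
series. We need less than such a reduction, because we use \eqref{X} and
\eqref{Z} only as consequences of the eigenvalue equation. There is no bordered
matrix to invert and no reduced equation to compare with $f$. Leaving $Bx$
unexpanded on the right is what makes the coefficients come out in exactly
Welters' form.

\subsection*{Overview}

The equivalent forms of \eqref{generic} are stated in \S\ref{sec:generic}, and
the main theorem and its corollaries in \S\ref{sec:series}. All proofs are in
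\S\ref{sec:proofs}. Besides elementary linear algebra and power series, they
use only the holomorphic implicit function theorem
\cite[Theorem 1.4.11]{Krantz}: if $g(t,w)$ is analytic near $(0,0)\in\C^2$, with
$g(0,0)=0$ and $\partial_wg(0,0)\ne0$, then in some bidisc centered at $(0,0)$
the zero set of $g$ is the graph of an analytic function $w=z(t)$.

\subsection*{Notation}

A star denotes the conjugate transpose, and $(x,y):=x^*y$ is linear in $y$. The
standard basis vectors are $e_i$, and $J_m(\lambda)$ is the upper triangular
$m\times m$ Jordan block with eigenvalue $\lambda$. Empty sums are zero. We set
\[
N:=A_0-\lambda_0I,\qquad \zeta:=e^{2\pi\sqrt{-1}/m},\qquad
f_{i,j}:=\frac{1}{i!\,j!}\,
\frac{\partial^{i+j}f}{\partial\eps^i\,\partial\lambda^j}(0,\lambda_0).
\]
Thus $f_{0,j}=0$ for $j<m$ and $f_{0,m}\ne0$, while \eqref{generic} says that
$f_{1,0}\neq0$.

\section{The Generic Condition}\label{sec:generic}

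The equivalences below are \cite[Theorem 2.1]{Welters}. The main theorem
depends only on (i)$\Rightarrow$(iii), (i)$\Rightarrow$(iv), and the last
sentence.

\begin{theorem}\label{thm:generic}
For $A(\eps)$, $\lambda_0$, and $m$ as above, these four conditions are
equivalent.
\begin{enumerate}
\item[\rm(i)] The generic condition \eqref{generic} holds.
\item[\rm(ii)] Near $(0,\lambda_0)$, the zero set of $f$ is the graph of an
analytic function $\eps(\lambda)$ that vanishes to order exactly $m$ at
$\lambda_0$.
\item[\rm(iii)] There is a convergent series $z(t)=\sum_{k\ge1}\alpha_kt^k$ with
$\alpha_1\ne0$ such that, for small $t$, the eigenvalues of $A(t^m)$ near
$\lambda_0$ are precisely $\lambda_0+z(\zeta^ht)$, $h=0,\dots,m-1$.
\item[\rm(iv)] The matrix $A_0$ has just one Jordan block for $\lambda_0$, and
$(v_0,A_1u_0)\ne0$ for some $u_0\in\ker N$ and $v_0\in\ker N^*$.
\end{enumerate}
When they hold, the series in {\rm(iii)} is unique up to the substitutions
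$t\mapsto\zeta^ht$, it satisfies $\alpha_1^m=-f_{1,0}/f_{0,m}$, and each $m$th
root of this number is the first coefficient of exactly one such series.
\end{theorem}

\section{The Puiseux Series and the Recursive Formulas}\label{sec:series}

Assume \eqref{generic}. By Theorem~\ref{thm:generic}(iv), there is an
invertible $U$ with
\[
U^{-1}A_0U=\begin{bmatrix}J_m(\lambda_0)&0\\0&W_0\end{bmatrix},
\qquad W_0-\lambda_0I\text{ invertible},
\]
the second block being absent if $n=m$. Fix any such $U$, and define
\[
u_i:=Ue_i,\quad v_i:=(U^{-1})^*e_i\quad(1\le i\le m),\qquad
\Lambda:=U\begin{bmatrix}J_m(0)^*&0\\0&(W_0-\lambda_0I)^{-1}\end{bmatrix}U^{-1}.
\]
Given numbers $\alpha_1,\alpha_2,\dots$, define for $j\ge i\ge1$ and $l\ge1$
\[
p_{j,i}:=\sum_{\substack{s_1+\dots+s_i=j\\ s_1,\dots,s_i\ge1}}
\alpha_{s_1}\cdots\alpha_{s_i},\qquad
r_l:=\sum_{\substack{s_1+\dots+s_m=m+l\\ 1\le s_1,\dots,s_m\le l}}
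\alpha_{s_1}\cdots\alpha_{s_m},
\]
and put $p_{0,0}:=1$ and $p_{j,0}:=0$ for $j>0$. In particular $r_1=0$.

\begin{theorem}[Welters]\label{thm:main}
Under the generic condition \eqref{generic}, the $\lambda_0$-group and the
corresponding eigenvectors are given, for small $\eps$ and any fixed branch of
$\eps^{1/m}$, by the convergent series
\begin{equation}\label{series}
\lambda_h(\eps)=\lambda_0+\sum_{k=1}^\infty
\alpha_k\bigl(\zeta^h\eps^{1/m}\bigr)^k,\qquad
x_h(\eps)=\sum_{k=0}^\infty\beta_k\bigl(\zeta^h\eps^{1/m}\bigr)^k,
\qquad h=0,\dots,m-1.
\end{equation}
These are unique apart from the numbering of the branches and the scaling of
the eigenvectors, and
\begin{equation}\label{alpha1}
\alpha_1^m=(v_m,A_1u_1)=-\frac{f_{1,0}}{f_{0,m}}\ne0.
\end{equation}
One may prescribe $\alpha_1$ to be any $m$th root of this number, and require
that $(v_1,x_h(\eps))=1$ for every $h$. All the coefficients are then uniquely
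determined, and they are given recursively by
\begin{align}
\alpha_s&=\frac{1}{m\alpha_1^{m-1}}\Biggl[-r_{s-1}
+\sum_{i=0}^{\min\{s,m\}-1}\ \sum_{j=i}^{s-1}p_{j,i}
\Biggl(v_{m-i},\sum_{k=1}^{\lfloor\frac{m+s-1-j}{m}\rfloor}
A_k\beta_{m+s-1-j-km}\Biggr)\Biggr],\label{alphas}\\
\beta_s&=\sum_{i=0}^{\min\{s,m-1\}}p_{s,i}u_{i+1}
-\sum_{j=0}^{s-m}\ \sum_{k=0}^{j}\ \sum_{l=1}^{\lfloor\frac{s-j}{m}\rfloor}
p_{j,k}\Lambda^{k+1}A_l\beta_{s-j-lm},\label{betas}
\end{align}
where $s\ge2$ in \eqref{alphas} and $s\ge0$ in \eqref{betas}. The triple sum in
\eqref{betas} is empty for $s<m$.
\end{theorem}

\begin{corollary}\label{cor:order}
The coefficients $\alpha_k$ and $\beta_k$ can be computed from the matrices
$A_l$ with $0\le l\le\lfloor(m+k-1)/m\rfloor$.
\end{corollary}

\begin{corollary}\label{cor:second}
Besides \eqref{alpha1}, we have $\beta_0=u_1$ and, with $\delta$ the Kronecker
symbol,
\begin{align*}
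\alpha_2&=-\frac{f_{0,m+1}\alpha_1^{m+1}+f_{1,1}\alpha_1+\delta_{m,1}f_{2,0}}
{m\alpha_1^{m-1}f_{0,m}}
=\begin{cases}
\bigl(v_1,(A_2-A_1\Lambda A_1)u_1\bigr),&m=1,\\[4pt]
\dfrac{(v_{m-1},A_1u_1)+(v_m,A_1u_2)}{m\alpha_1^{m-2}},&m>1,
\end{cases}\\[4pt]
\beta_1&=\begin{cases}-\Lambda A_1u_1,&m=1,\\ \alpha_1u_2,&m>1,\end{cases}
\qquad
\beta_2=\begin{cases}
\bigl((\Lambda A_1)^2-\Lambda A_2-\alpha_1\Lambda^2A_1\bigr)u_1,&m=1,\\
\alpha_2u_2-\Lambda A_1u_1,&m=2,\\
\alpha_2u_2+\alpha_1^2u_3,&m>2.
\end{cases}
\end{align*}
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:generic}}

\emph{Proof of} (i)$\Leftrightarrow$(iv). Take any nonzero $u_0\in\ker N$ and
complete it to an invertible matrix $P=[u_0,q_2,\dots,q_n]$. The first column
of $(A(\eps)-\lambda_0I)P$ is $\eps A_1u_0+O(\eps^2)$, and the others are
$Nq_j+O(\eps)$. Hence
\[
(-1)^nf_{1,0}\det P=\det[A_1u_0,Nq_2,\dots,Nq_n].
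\]
The vectors $Nq_j$ span $\ran N$. So $f_{1,0}\ne0$ if and only if $N$ has rank
$n-1$ and $A_1u_0\notin\ran N$. Rank $n-1$ means a single Jordan block for
$\lambda_0$, and in that case $\ran N=v_0^\perp$ for any nonzero
$v_0\in\ker N^*$.

\medskip\noindent
\emph{Proof of} (i)$\Rightarrow$(iii) \emph{and of the last sentence.}
Separating the terms of $f$ that are free of $\eps$, write
\begin{equation}\label{split}
f(\eps,\lambda_0+w)=w^mb(w)-\eps\,a(\eps,w),
\qquad b(0)=f_{0,m}\ne0,\quad a(0,0)=-f_{1,0},
\end{equation}
with $a$ and $b$ analytic. Assume (i), and let $\alpha$ be any $m$th root of
$-f_{1,0}/f_{0,m}$. Since $a/b$ is analytic and nonzero at the origin, it
equals $\phi^m$ nearby, with $\phi$ analytic and $\phi(0,0)=\alpha$. Factoring
a difference of $m$th powers gives
\begin{equation}\label{factor}
f(t^m,\lambda_0+w)=b(w)\prod_{h=0}^{m-1}g(\zeta^ht,w),
\qquad g(t,w):=w-t\,\phi(t^m,w).
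\end{equation}
As $g(0,0)=0$ and $\partial_wg(0,0)=1$, the zero set of $g$ near the origin is
the graph of an analytic function $z(t)$, and
$z(t)=t\,\phi(t^m,z(t))=\alpha t+O(t^2)$. By \eqref{factor}, this series
satisfies (iii).

If $\tilde z$ also satisfies (iii), then by \eqref{factor} one of the analytic
functions $g(\zeta^ht,\tilde z(t))$ vanishes identically, so
$\tilde z(t)=z(\zeta^ht)$. The first coefficients $\zeta^h\alpha$ of these $m$
series run once through the $m$th roots of $-f_{1,0}/f_{0,m}$.

\medskip\noindent
\emph{The remaining implications.} Under (i), the implicit function theorem
presents the zero set of $f$ as an analytic graph $\eps(\lambda)$. On it
$\eps=w^mb/a$ by \eqref{split}, which gives (ii). Conversely, (ii) and (iii)
each provide zeros of \eqref{split} tending to the origin along which
$w^m/\eps$ has a limit $c\ne0$. Then $a(0,0)=c\,b(0)\ne0$, which is (i).
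\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $z=z(t)=\sum_{k\ge1}\alpha_kt^k$ be the series of
Theorem~\ref{thm:generic}(iii), for any chosen $m$th root $\alpha_1$ of
$-f_{1,0}/f_{0,m}$. That theorem gives the existence and uniqueness of the
eigenvalue series in \eqref{series}. Put $B=B(t):=A(t^m)-A_0$ and
$u_{m+1}:=v_{m+1}:=0$. The matrices $J_m(0)$ and $J_m(0)^*$ are shifts, and
$J_m(0)^*J_m(0)=\diag(0,1,\dots,1)$. Therefore
\begin{equation}\label{shift}
\Lambda N=I-u_1v_1^*,\qquad \Lambda u_i=u_{i+1},\qquad v_i^*N=v_{i+1}^*
\qquad(1\le i\le m).
\end{equation}

\medskip\noindent
\emph{Step 1: the eigenvector.} For small $t$, let $x$ be any eigenvector of
$A(t^m)$ for the eigenvalue $\lambda_0+z(t)$, so that
\begin{equation}\label{eig}
Nx=zx-Bx.
\end{equation}
Multiplying by $\Lambda$ and using \eqref{shift}, we get
\begin{equation}\label{key}
(I-z\Lambda+\Lambda B)\,x=(v_1,x)\,u_1.
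\end{equation}
The matrix on the left is analytic in $t$ and equals $I$ at $t=0$, so it is
invertible for small $t$. Hence $(v_1,x)\ne0$, and we may scale $x$ so that
$(v_1,x)=1$. Then necessarily
\[
x=x(t):=(I-z\Lambda+\Lambda B)^{-1}u_1,
\]
which is a convergent power series $\sum_{k\ge0}\beta_kt^k$. Evaluating at
$t=\zeta^h\eps^{1/m}$ proves the existence, normalization, and uniqueness of
the eigenvector series in \eqref{series}.

\medskip\noindent
\emph{Step 2: the two identities.} By \eqref{key},
$x=(I-z\Lambda)^{-1}(u_1-\Lambda Bx)$. Expand the inverse as
$\sum_{k\ge0}z^k\Lambda^k$, which converges uniformly for small $t$. Since
$\Lambda^iu_1=u_{i+1}$ for $i<m$ and $\Lambda^mu_1=0$, the result is \eqref{X}.

Next, \eqref{eig} and \eqref{shift} give $(v_j,Bx)=z(v_j,x)-(v_{j+1},x)$ for
$1\le j\le m$. Multiply by $z^{m-j}$ and sum over $j$. The right side
telescopes to $z^m(v_1,x)=z^m$, and the result is \eqref{Z}.

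\medskip\noindent
\emph{Step 3: their coefficients.} Multiplication of power series gives
\[
z^i=\sum_{j\ge i}p_{j,i}t^j,\qquad
Bx=\sum_{q\ge m}y_qt^q,\qquad\text{where }
y_q:=\sum_{l=1}^{\lfloor q/m\rfloor}A_l\beta_{q-lm}.
\]
So the coefficient of $t^s$ in \eqref{X} and the coefficient of $t^{m+s-1}$ in
\eqref{Z} are
\begin{align}
\beta_s&=\sum_{i=0}^{\min\{s,m-1\}}p_{s,i}u_{i+1}
-\sum_{j=0}^{s-m}\sum_{k=0}^{j}p_{j,k}\Lambda^{k+1}y_{s-j}
&&(s\ge0),\label{cX}\\
p_{m+s-1,m}&=\sum_{i=0}^{\min\{s,m\}-1}\ \sum_{j=i}^{s-1}
p_{j,i}\,(v_{m-i},y_{m+s-1-j})&&(s\ge1).\label{cZ}
\end{align}
Equation \eqref{cX} is \eqref{betas}, and in particular $\beta_0=u_1$. For
$s=1$, equation \eqref{cZ} reads $\alpha_1^m=(v_m,A_1u_1)$, which completes
\eqref{alpha1}. For $s\ge2$, a term $\alpha_{s_1}\cdots\alpha_{s_m}$ of
$p_{m+s-1,m}$ either has all its indices below $s$, or has one index equal to
$s$ and the others equal to $1$. Thus
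$p_{m+s-1,m}=r_{s-1}+m\alpha_1^{m-1}\alpha_s$, and \eqref{cZ} is
\eqref{alphas}.

Finally, the right side of \eqref{alphas} involves only coefficients of index
less than $s$, and that of \eqref{betas} involves only these and $\alpha_s$. The
formulas therefore generate $\beta_0,\beta_1,\alpha_2,\beta_2,\alpha_3,\dots$ in
turn from $\alpha_1$.
\qed

\subsection{Proof of Corollaries \ref{cor:order} and \ref{cor:second}}

The objects $u_i$, $v_i$, and $\Lambda$ are built from $A_0$. The formulas for
the coefficients of index $s\le k$ contain $A_l$ only for
$l\le\lfloor(m+k-1)/m\rfloor$. This proves Corollary~\ref{cor:order}.

For Corollary~\ref{cor:second}, note that $y_m=A_1u_1$ and
$y_{m+1}=A_1\beta_1+\delta_{m,1}A_2u_1$, while $p_{1,1}=\alpha_1$,
$p_{2,1}=\alpha_2$, and $p_{2,2}=\alpha_1^2$. Substitution in \eqref{cX} gives
$\beta_1$ and $\beta_2$. For $s=2$, equation \eqref{cZ} reads
\[
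m\alpha_1^{m-1}\alpha_2=(v_m,y_{m+1})+\alpha_1(v_{m-1},y_m),
\]
the last term being absent when $m=1$. This gives the second expression for
$\alpha_2$. The first is obtained from the coefficient of $t^{m+1}$ in
$\sum_{i,j}f_{i,j}t^{mi}z(t)^j=0$, which is
\[
m\alpha_1^{m-1}\alpha_2f_{0,m}+\alpha_1^{m+1}f_{0,m+1}+\alpha_1f_{1,1}
+\delta_{m,1}f_{2,0}=0.
\]
This completes the proof.
\qed

\end{document}
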